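\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bX}{\mathbf X}
\newcommand{\CT}{\mathcal T}
\newcommand{\CM}{\mathcal M}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CE}{\mathcal E}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
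\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Volterra-type Rough Paths without Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We build a pathwise solution theory for Volterra equations that puts no restriction on where the kernel is singular. If the kernel is H\"older continuous in $L^2$, with any positive exponent, then the It\^o solution is a locally Lipschitz function of iterated integrals of bounded order. The result covers kernels that are unbounded on every interval, and stochastic wave equations in dimensions one and two with nonlinear multiplicative noise. For monotone kernels we prove the converse: without H\"older continuity, no enhancement of the noise of finite order makes the solution map continuous.
\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic Volterra equation describes a system whose present state is a weighted sum of the noise it has received. It has the form
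\begin{equation}\label{eq:intro}
u_t=u_0+\sum_{i=0}^{m}\int_0^t k(t,r)f_i(u_r)\,dq^i_r ,
\end{equation}
where $q^0_r=r$ and, in the basic case, $q^1,\dots,q^m$ are independent Brownian motions. The kernel $k(t,r)=(t-r)^{H-1/2}$ leads to models of rough volatility \cite{GJR}. If $t$ and $r$ are replaced by points of space-time and $k$ by a Green function, then \eqref{eq:intro} is the mild form of a stochastic PDE with multiplicative noise.

Stochastic calculus asks little of the kernel \cite{Walsh,Dalang}. With $k(t,r)=0$ for $r\ge t$, it gives a H\"older continuous solution as soon as
\begin{equation}\label{eq:holder}
\|k(t,\cdot)-k(s,\cdot)\|_{L^2}\le C|t-s|^\beta\qquad\text{for some }\beta>0 .
\end{equation}
This condition says exactly that the equation with constant coefficients has a H\"older continuous solution. It plays the role of subcriticality.

The It\^o solution is in general not a continuous function of the noise, and Lyons \cite{Lyons91} showed that no choice of norm makes stochastic integration continuous. His remedy \cite{Lyons98} was to enhance the noise by iterated integrals up to some finite order. Controlled and branched rough paths \cite{Gub04,Gub10}, regularity structures \cite{Hairer} and paracontrolled distributions \cite{GIP} follow the same pattern. In each of them the solution is a continuous function of a polynomial of the noise.

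For Volterra equations such theories are due to Deya and Tindel \cite{DT}, Pr\"omel and Trabs \cite{PT}, Bayer, Friz, Gassiat, Martin and Stemper \cite{BFGMS}, and Harang, Tindel and Wang \cite{HT,HTW}. Bruned and Katsetsiadis \cite{BK} treat all orders, using trees and a convolution product between the trunk of a tree and its pruned branches. Their paper is our starting point. All these works need much more than \eqref{eq:holder}. The singularities of $k$ must lie on the diagonal, or on a translate of it as for delay equations \cite{NNT}. This makes the theory local: near a point, the solution is described by a Taylor-like expansion in the nearby noise.

Much less is known when locality fails, as it does for the wave equation, whose kernel is singular on a whole cone. The one-dimensional equation was solved in a Young regime in \cite{QT}. Rough sheets \cite{CG,HaT} provide integrals and change of variable formulae beyond that regime. Recently Chapouto, Li and Oh \cite{CLO} obtained pathwise local well-posedness for wave equations with multiplicative noise by Fourier restriction norms and random tensor estimates. In dimension one they reach noise that is almost white in space-time.

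In this work we show that locality is not needed. Under \eqref{eq:holder} alone, or its space-time analogue, the It\^o solution is a locally Lipschitz function of iterated integrals of bounded order, on an open set of full measure (Theorems \ref{thm:main} and \ref{thm:ito}). The solution map is deterministic, and it is the limit of the Euler scheme. This applies to the one-dimensional wave equation with the noise term $f(u)\xi$, where $\xi$ is space-time white noise, and to the two-dimensional one for every Riesz covariance allowed by the It\^o theory. It also gives local solutions for Gaussian noises that are not martingales (Theorem \ref{thm:gauss}).

We then show that \eqref{eq:holder} cannot be dropped. If $k(t,r)=K(t-r)$ with $K$ positive, non-increasing and square integrable, then
\[
\text{\eqref{eq:intro} has a pathwise theory of finite order}
\iff K(t)=O(t^{H-1/2})\text{ for some }H>0 .
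\]
The precise statement is Corollary \ref{cor:dichotomy}. Its negative half allows every polynomial enhancement with values in every separable Banach space. For the fractional kernel we find that the order must be at least $1/(2H)$.

The method is to split each kernel into dyadic scales. In a tree expansion, a vertex of scale $n$ gains a factor $2^{-\rho n}$. Cutting the tree below that vertex, and forgetting the structure of what was cut off, loses a much larger power of $2^n$. We therefore expand far beyond the place where we wish to cut, and then cut at the lightest of many consecutive levels. The other levels pay for the loss. This choice of level is Baker's shifting technique from graph algorithms \cite{Baker}. Scale decompositions of kernels are central to the renormalisation group approach to singular SPDEs \cite{Kup,Duch}, and bounds on random multilinear maps are central to \cite{DNY}. Our integral is a limit of left-point sums along fixed partitions, following F\"ollmer \cite{Follmer}; see \cite{Davie,PP,GIP2} for related constructions in rough path theory.

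Our results do not contain those of \cite{BK}. We do not treat lifts whose left-point sums diverge, such as the geometric lift of fractional Brownian motion with $H<1/2$. Outside the It\^o setting we obtain solutions only up to a possible explosion time. The order of our enhancement is also much larger than the lower bound.

Section \ref{sec:conv} introduces the trees and the convolution product that cuts them. Section \ref{sec:rve} defines controlled functions, proves a chain rule and an integration theorem, and solves the equation. Section \ref{sec:stoch} applies this to random drivers, and Section \ref{sec:nec} proves the converse.

\section{Trees and the convolution product}\label{sec:conv}

We work on a space-time $D=[0,1)\times S$, where $d\ge1$ and $S\subset[0,1)^{d-1}$ is a non-empty Borel set. Equation \eqref{eq:intro} corresponds to $d=1$. The time coordinate of $x\in D$ is $t(x)$, and $D_T=\{x:t(x)\le T\}$ for $T\in[0,1]$.

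A \emph{cell} of generation $n\ge0$ is a non-empty intersection $Q=[s,s+2^{-n})\times A$ of $D$ with a half-open dyadic cube of side $2^{-n}$. We write $|Q|=n$, and we say that $Q$ starts at $t(Q)=s$. The set $\CQ_n$ of these cells has at most $2^{dn}$ elements. By induction on $n$, choose a point $\zeta_A$ in each spatial factor $A$, keeping the point of the previous generation whenever it lies in $A$. The \emph{base point} of $Q$ is $x_Q=(s,\zeta_A)$. Put $\pi_nx=x_Q$ for $x\in Q\in\CQ_n$. Then $\pi_m\pi_n=\pi_{m\wedge n}$ and $t(\pi_nx)\le t(x)$. We set
\[
P_nu=u\circ\pi_n,\qquad \delta_n=P_n-P_{n-1}.
\]
Both maps take values in the finite-dimensional algebra $V_n$ of functions that are constant on the cells of $\CQ_n$. Elements of $V=\bigcup_nV_n$ are called step functions.

\begin{definition}
A \emph{driver} is a family $I=(I^a)_{a=1}^e$ of linear maps from $V$ to the real functions on the set of base points, such that $I^a(\one_Q)(x)=0$ whenever $t(x)\le t(Q)$.
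\end{definition}

One should think of $I^a\varphi(x)=\int k^a(x,x')\varphi(x')\,\xi^a(dx')$ for a kernel $k^a$ and a noise $\xi^a$. Expanding $\varphi$ in the cells of one generation gives
\begin{equation}\label{eq:causal}
\varphi=0\text{ on }\{t<s\}\quad\Longrightarrow\quad I^a\varphi=0\text{ on }\{t\le s\}.
\end{equation}
In particular $P_0I^a=0$, and $I^a$ acts on step functions given only on $D_T$. The equation to be solved is
\begin{equation}\label{eq:main}
u^a=I^a\big(f^a(u)\big),\qquad a=1,\dots,e,
\end{equation}
with $f^a:\R^e\to\R$. It has no meaning yet, since $f^a(u)$ is not a step function. To put \eqref{eq:intro} in this form, take the scalar integrals on its right-hand side as unknowns. The original $u$ is an affine function of them.

We fix $\rho>0$ and an integer $L\ge2$ such that
\begin{equation}\label{eq:kappa}
\kappa:=\rho-\frac{2(d+1)}{L}>0,\qquad\text{and we put } N=L^{2L}.
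\end{equation}

Our trees are planar and rooted, and each vertex has at most $L$ children. The root is on level $1$. A vertex $v$ has a type $a_v\in\{1,\dots,e\}$ and an integer scale $n_v\ge1$. In addition it carries either a cell $Q_v$ or a \emph{mark}, and marked vertices have no children. We write $\bullet_{a,n}$ for a single marked vertex, and $B_{a,n,Q}(h_1,\dots,h_k)$ for the tree obtained by joining $h_1,\dots,h_k$ to a root decorated by $(a,n,Q)$. We set
\[
n(h)=\sum_vn_v,\qquad n_\ell(h)=\sum_{v\text{ on level }\ell}n_v,\qquad q(h)=\sum_{v\text{ unmarked}}|Q_v| .
\]
Let $\CT$ be the set of trees without marks that have at most $2L-1$ levels. Let $\CM_j$ be the set of trees whose marked vertices are exactly their vertices on level $j$; there may be none. Put $\CM=\CM_1\cup\dots\cup\CM_L$. Every tree used below has at most $2L$ levels, hence at most $N$ vertices.

\begin{definition}\label{def:iterated}
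Let $I$ be a driver, and let $u:D_T\to\R^e$ vanish at time zero. We define step functions on $D_T$ by
\[
\bu^{\bullet_{a,n}}=\delta_nu^a,\qquad
\bu^{B_{a,n,Q}(h_1,\dots,h_k)}=\delta_nI^a\Big(\one_Q\prod_{i=1}^k\bu^{h_i}\Big).
\]
For $h\in\CT$ the result does not depend on $u$ and is defined on all of $D$. We denote it by $\bz(I)^h$ and call it an \emph{iterated Volterra integral} of $I$.
\end{definition}

\begin{example}
Let $I\varphi(t)=\int_0^tk(t,r)\varphi(r)\,dq_r$ and $k_n(t,r)=k(\pi_nt,r)-k(\pi_{n-1}t,r)$. For a root with two unmarked children,
\[
\bz(I)^h(t)=\int_Qk_n(t,r)\Big(\int_{Q_1}k_{n_1}(r,r_1)\,dq_{r_1}\Big)\Big(\int_{Q_2}k_{n_2}(r,r_2)\,dq_{r_2}\Big)dq_r .
\]
This is a tree integral as in \cite{BK}, with each kernel reduced to one scale and each variable confined to a cell.
\end{example}

\begin{definition}
An \emph{array} on $D_T$ is a family $\by=(\by^h)$ of functions on $D_T$, indexed by a set of trees, with two properties:
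\begin{itemize}
\item $\by^h$ is the restriction of an element of $V_n$, where $n$ is the scale of the root of $h$;
\item $\by^h(x)=0$ if $t(x)=0$, or if $h$ contains a cell $Q$ with $t(Q)\ge t(x)$.
\end{itemize}
Its norm is
\[
\|\by\|_T=\sup_h\,\sup_{x\in D_T}2^{\rho n(h)-q(h)}|\by^h(x)| .
\]
We write $\CE^\rho$ for the Banach space of arrays on $D$ of finite norm indexed by $\CT$, and $\CY^\rho_T$ for that of arrays on $D_T$ of finite norm indexed by $\CM$. A driver is \emph{$\rho$-rough} if $\bz(I)\in\CE^\rho$.
\end{definition}

By \eqref{eq:causal} and induction on the tree, $\bz(I)$ and $\bu$ are always arrays. Only the finiteness of their norms is an assumption. Whenever an array on $D_T$ is evaluated outside $D_T$, we use the value zero.

We now describe the cut. Let $h\in\CM_j$, and let $2\le\ell\le j\le2L$ with $j-\ell<L$. For a vertex $w$ on level $\ell$, let $w^-$ be its parent and $h_w\in\CM$ the subtree rooted at $w$. A \emph{refinement} $Q'$ is a choice, for each vertex $v$ on level $\ell-1$, of a cell $Q'_v\subset Q_v$ with
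\begin{equation}\label{eq:refine}
|Q'_v|=\max\big(\{|Q_v|\}\cup\{n_w:w^-=v\}\big).
\end{equation}
The trunk $h[Q']\in\CT$ is obtained by deleting all levels from $\ell$ on and replacing each $Q_v$ by $Q'_v$. For arrays $\bz$ indexed by $\CT$ and $\by$ indexed by $\CM$, the \emph{convolution product} at level $\ell$ is
\begin{equation}\label{eq:star}
(\bz\star_\ell\by)^h(x)=\sum_{Q'}\bz^{h[Q']}(x)\prod_{w\text{ on level }\ell}\by^{h_w}\big(x_{Q'_{w^-}}\big).
\end{equation}
Part (i) of the next proposition takes the place of Chen's relation.

\begin{proposition}\label{prop:cut}
\begin{enumerate}
\item[(i)] In the setting of Definition \ref{def:iterated}, $\bu^h=(\bz(I)\star_\ell\bu)^h$ on $D_T$.
\item[(ii)] The sum of the absolute values of the terms of \eqref{eq:star} is at most
\[
\|\bz\|\,(1+\|\by\|_T)^N\,2^{-\rho n(h)+q(h)}\,2^{(d+1)n_\ell(h)} .
\]
\item[(iii)] A term of \eqref{eq:star} vanishes unless all cells of $h$ and all cells $Q'_v$ start strictly before $t(x)$.
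\end{enumerate}
\end{proposition}

\begin{proof}
For $v$ on level $\ell-1$, the integrand $\one_{Q_v}\prod_{w^-=v}\bu^{h_w}$ is constant on the cells of generation \eqref{eq:refine}. Expanding it in their indicators and using multilinearity gives (i).

For (ii), put $g=\sum_v(|Q'_v|-|Q_v|)$, so that $g\le n_\ell(h)$. There are at most $2^{dg}$ refinements. The vertices of $h$ are shared out between the trunk and the trees $h_w$. Hence each term is at most $\|\bz\|(1+\|\by\|_T)^N2^{-\rho n(h)+q(h)+g}$.

In a non-zero term all cells of the trunk start before $t(x)$. Moreover $t(Q_v)\le t(Q'_v)$, and the cells of $h_w$ start before $t(Q'_{w^-})$. This proves (iii).
\end{proof}

\section{Rough Volterra Equations}\label{sec:rve}

We first single out the functions that can be integrated. No Gubinelli derivatives have to be specified, because the array $\bu$ is determined by $u$ and $I$.

\begin{definition}
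A function $u:D_T\to\R^e$ is \emph{controlled} by $I$ if it vanishes at time zero, $P_nu\to u$ pointwise, and $(\bu^h)_{h\in\CM}\in\CY^\rho_T$.
\end{definition}

For such a function the series $u=\sum_{n\ge1}\delta_nu$ converges uniformly. Our nonlinearities belong to the space $\CC$ of $F\in C^{L+1}(\R^e)$ with
\[
\|F\|=\max_{k<L}|D^kF(0)|+\|D^LF\|_\infty+\|D^{L+1}F\|_\infty<\infty ,
\]
where $|D^kF|$ is the largest absolute value of a partial derivative of order $k$. For $f=(f^a)\in\CC^e$ we put $\|f\|=\max_a\|f^a\|$.

A \emph{word} is a sequence $\nu=((b_1,n_1),\dots,(b_k,n_k))$ of types and scales, with $0\le k\le L$. Put $|\nu|=\sum_in_i$. Put $m(\nu)=0$ if $k<L$, and $m(\nu)=\min_in_i$ if $k=L$. In both cases
\begin{equation}\label{eq:min}
m(\nu)\le|\nu|/L .
\end{equation}
Given an array $\by$, write $y_n=(\by^{\bullet_{a,n}})_{a\le e}$. If $k<L$, set $c_\nu(F,\by)=\partial_{b_1\cdots b_k}F(0)/k!$. If $k=L$, set
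\[
c_\nu(F,\by)=\frac{\one_{\{n_1=m(\nu)\}}}{(L-1)!}\int_0^1(1-\theta)^{\#\{i\ge2\,:\,n_i=n_1\}}\,
\partial_{b_1\cdots b_L}F\Big(\sum_{n<n_1}y_n+\theta y_{n_1}\Big)\,d\theta .
\]
Thus $c_\nu(F,\by)$ is a step function of generation $m(\nu)$, and
\begin{equation}\label{eq:c}
|c_\nu(F,\by)|\le\|F\|,\qquad
|c_\nu(F,\by)-c_\nu(\tilde F,\tilde\by)|(x)\le\|F-\tilde F\|+C\|F\|\,\|\by-\tilde\by\|_{t(x)} .
\end{equation}

\begin{proposition}[Chain rule]\label{prop:chain}
If $u$ vanishes at time zero and $F\in\CC$, then for every $M\ge1$
\[
F(P_Mu)=\sum_{\nu\,:\,\text{all }n_i\le M}c_\nu(F,\bu)\prod_{i=1}^k\delta_{n_i}u^{b_i}.
\]
\end{proposition}

\begin{proof}
Fix a point $x$. Put $U(n-1+\theta)=P_{n-1}u(x)+\theta\,\delta_nu(x)$ for $1\le n\le M$ and $\theta\in[0,1]$. This is a path from $0$ to $U(M)=P_Mu(x)$. The derivative of
\[
\lambda\mapsto\sum_{k<L}\frac1{k!}D^kF(U(\lambda))\big[(U(M)-U(\lambda))^{\otimes k}\big]
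\]
telescopes to $\frac1{(L-1)!}D^LF(U)[U'\otimes(U(M)-U)^{\otimes(L-1)}]$. At $\lambda=n_1-1+\theta$ we have $U'=\delta_{n_1}u$ and $U(M)-U=(1-\theta)\delta_{n_1}u+\sum_{n_1<n\le M}\delta_nu$. Expand the tensor powers and integrate from $0$ to $M$.
\end{proof}

We abbreviate $B_{a,n,Q}(\nu)=B_{a,n,Q}(\bullet_{b_1,n_1},\dots,\bullet_{b_k,n_k})$. This tree belongs to $\CM_2$.

\begin{theorem}[Integration]\label{thm:int}
Let $u$ be controlled by $I$ on $D_T$ and let $F\in\CC$. Then the Riemann sums $P_MI^a(F(P_Mu))$ converge uniformly on $D_T$ as $M\to\infty$. Their limit, denoted by $I^a(F(u))$, is the sum over $n\ge1$ of
\begin{equation}\label{eq:int}
\delta_nI^a(F(u))=\sum_\nu\sum_{Q\in\CQ_{m(\nu)}}c_\nu(F,\bu)(x_Q)\,\bu^{B_{a,n,Q}(\nu)} ,
\end{equation}
and all these series converge absolutely.
\end{theorem}

\begin{proof}
Apply $P_MI^a=\sum_{n\le M}\delta_nI^a$ to the identity of Proposition \ref{prop:chain}, and expand $c_\nu$ in indicators. We obtain the terms of \eqref{eq:int} in which $n$ and all $n_i$ are at most $M$. By \eqref{eq:min}, the sum over $Q$ of their absolute values is at most
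\begin{equation}\label{eq:dom}
\|F\|\,\|\bu\|_T\,2^{-\rho n-\rho|\nu|+(d+1)m(\nu)}\le\|F\|\,\|\bu\|_T\,2^{-\rho n-\kappa|\nu|}.
\end{equation}
This is summable in $n$ and $\nu$. Finally, $\delta_n$ commutes with uniform limits.
\end{proof}

A \emph{solution} of \eqref{eq:main} on $D_T$ is a controlled function that satisfies \eqref{eq:main} with this integral. The \emph{Euler scheme} is the function $u_M\in V_M^e$ determined by $u_M^a=P_MI^a(f^a(u_M))$. By \eqref{eq:causal}, this is an explicit recursion in time.

Formula \eqref{eq:int} expresses each entry of $\bu$ through taller trees, so it does not give a closed system. We close it with the convolution product. To \emph{open} a marked vertex $\bullet_{a,n}$ means to replace it by $B_{a,n,Q}(\nu)$, for some word $\nu$ and some $Q\in\CQ_{m(\nu)}$. The coefficient of this opening is $c_\nu(f^a,\by)(x_Q)$. An \emph{extension} of $h\in\CM$ is a tree $\sigma\in\CM_{2L}$ obtained by opening all marks of $h$, then all new marks, and so on, until no mark is left on a level smaller than $2L$. The tree $\sigma$ determines the openings, and we write $c_\sigma(f,\by)$ for the product of their coefficients. Let $\ell(\sigma)$ be the first level in $\{L+1,\dots,2L\}$ at which $n_\ell(\sigma)$ is minimal. We define
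\begin{equation}\label{eq:Psi}
\Psi(\bz,f,\by)^h=\sum_{\sigma\text{ extension of }h}c_\sigma(f,\by)\,(\bz\star_{\ell(\sigma)}\by)^\sigma,\qquad h\in\CM .
\end{equation}
The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:key}
For each $R\ge1$ there is $C_R\ge1$ with the following property. Let $T\le1$, and let $\bz,\tilde\bz\in\CE^\rho$, $f,\tilde f\in\CC^e$ and $\by,\tilde\by\in\CY^\rho_T$ have norms at most $R$. Then \eqref{eq:Psi} converges absolutely, commutes with restriction to smaller time intervals, and defines an array with $\|\Psi(\bz,f,\by)\|_T\le C_R$. If $m\ge0$ and $s$ is a multiple of $2^{-m}$ with $0\le s\le T\le s+2^{-m}$, then
\begin{equation}\label{eq:key}
\|\Psi(\bz,f,\by)-\Psi(\tilde\bz,\tilde f,\tilde\by)\|_T
\le C_R\Big(\varepsilon+\|\by-\tilde\by\|_s+2^{-\kappa m/2}\|\by-\tilde\by\|_T\Big),
\end{equation}
where $\varepsilon=\|\bz-\tilde\bz\|+\|f-\tilde f\|$.
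\end{lemma}

\begin{proof}
For an extension $\sigma$ of $h$, put $n^+=n(\sigma)-n(h)$ and $q^+=q(\sigma)-q(h)$. Summing \eqref{eq:min} over the openings bounds $q^+$. The $L$ levels $L+1,\dots,2L$ contain only new vertices, which bounds the lightest of them. Thus
\[
q^+\le n^+/L,\qquad n_{\ell(\sigma)}(\sigma)\le n^+/L .
\]
The \emph{skeleton} of $\sigma$ is the list of words used in the openings. It determines $n^+$, $q^+$ and $\ell(\sigma)$, and it is shared by at most $2^{dq^+}$ extensions. By Proposition \ref{prop:cut}(ii) and \eqref{eq:c}, the terms belonging to one skeleton contribute in absolute value at most
\begin{equation}\label{eq:skeleton}
C_R\,2^{-\rho n(h)+q(h)}\,2^{-\rho n^++(d+1)q^++(d+1)n_{\ell(\sigma)}(\sigma)}
\le C_R\,2^{-\rho n(h)+q(h)}\,2^{-\kappa n^+}.
\end{equation}
There are at most $C(1+n^+)^N$ skeletons with a given value of $n^+$, with $C$ independent of $h$. This proves absolute convergence and the first bound. Proposition \ref{prop:cut}(iii) shows that the sum is an array. It also shows that the value at $x$ uses $\by$ only at times before $t(x)$.

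Each term is a product of one entry of $\bz$, at most $N$ entries of $\by$, and at most $N$ coefficients. To estimate a difference we change these factors one at a time, using \eqref{eq:c}. For one skeleton we get the bound \eqref{eq:skeleton} multiplied by $\varepsilon+\|\by-\tilde\by\|_{T'}$, where $T'$ is the latest time at which $\by$ is evaluated. We only need to consider terms that satisfy the condition in Proposition \ref{prop:cut}(iii).

In those terms $\by$ is evaluated at base points of new cells and of cells $Q'_v$, all starting strictly before $T$. A new cell has generation at most $n^+$. Each $Q'_v$ refines a cell on level $\ell(\sigma)-1\ge L$, which is new because $h$ has no cell on that level. By \eqref{eq:refine}, $|Q'_v|\le n^+$ as well. If $n^+\le m$, all evaluation times are therefore multiples of $2^{-m}$ smaller than $T$, and $T'\le s$. If $n^+>m$, we use $T'\le T$ and $2^{-\kappa n^+}\le2^{-\kappa m/2}2^{-\kappa n^+/2}$. Summing over skeletons gives \eqref{eq:key}.
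\end{proof}

We can now solve the equation. In parts (i) and (ii), $\bz$ is any element of the linear space $\CE^\rho$.

\begin{theorem}[Existence, uniqueness and continuity]\label{thm:main}
Let $\bz\in\CE^\rho$, $f\in\CC^e$ and $T\in(0,1]$.
\begin{enumerate}
\item[(i)] There is $T^*=T^*(\bz,f)\in(0,1]\cup\{\infty\}$ such that $\Psi(\bz,f,\cdot)$ has a fixed point $\by\in\CY^\rho_T$ if and only if $T<T^*$. The fixed point is unique. If $T^*\le1$, then $\|\by\|_T\to\infty$ as $T\uparrow T^*$.
\item[(ii)] The set $\CO_T=\{(\bz,f):T^*>T\}$ is open, and the fixed point is locally Lipschitz on it. In particular
\[
\Phi_T(\bz,f)=\sum_{n\ge1}y_n
\]
is locally Lipschitz from $\CO_T$ to the bounded functions on $D_T$, with the supremum norm.
\item[(iii)] Let $\bz=\bz(I)$ for a $\rho$-rough driver $I$. Then \eqref{eq:main} has a solution on $D_T$ if and only if $T<T^*$. It is unique and equals $u=\Phi_T(\bz,f)$. For every $\theta\in(0,\kappa)$,
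\[
\sup_{D_T}|u_M-u|=O(2^{-\theta M}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. Uniqueness and stability.} Given $R$, put $\lambda=4C_R$ and choose $m$ with $C_R2^{-\kappa m/2}\le1/4$. The norm
\[
\tn{\by}=\max_{0\le i\le2^m}\lambda^{-i}\|\by\|_{T\wedge i2^{-m}}
\]
satisfies $\tn{\by}\le\|\by\|_T\le\lambda^{2^m}\tn{\by}$. For arguments of norm at most $R$, applying \eqref{eq:key} on each dyadic interval gives
\begin{equation}\label{eq:contr}
\tn{\Psi(\bz,f,\by)-\Psi(\tilde\bz,\tilde f,\tilde\by)}\le\varepsilon+\tfrac12\tn{\by-\tilde\by}.
\end{equation}
Since $R$ is arbitrary, fixed points are unique.

Let $\by$ be a fixed point for $(\bz,f)$, and choose $R$ so that these three have norm at most $R-1$. If $2\varepsilon\lambda^{2^m}\le1$, then $\Psi(\tilde\bz,\tilde f,\cdot)$ is a contraction of the ball $\tn{\tilde\by-\by}\le2\varepsilon$, whose elements have norm at most $R$. So all nearby data have fixed points of norm at most $R$. By \eqref{eq:contr} these depend on the data in a Lipschitz way.

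\medskip
\emph{Step 2. Continuation.} Fix $(\bz,f)$ and $R_0\ge\max(1,\|\bz\|,\|f\|)$. Put $R=R_0+C_{R_0}+1$ and choose $m$ with $C_R2^{-\kappa m/2}\le1/(4R)$. Let $s<1$ be a multiple of $2^{-m}$, and let $\by_0$ be a fixed point on $D_s$ of norm at most $R_0$. Extend each step function $\by_0^h$ by zero on the cells of its generation that start after $s$. This gives an array on $D_{s+2^{-m}}$ with the same norm.

Consider the arrays on $D_{s+2^{-m}}$ of norm at most $R$ that agree with $\by_0$ on $D_s$. On this closed set $\Psi$ has Lipschitz constant $1/(4R)$, by \eqref{eq:key}. It maps the set to itself, since $\|\Psi(\by)\|\le\|\Psi(\by_0)\|+1/2\le R$. Hence the fixed point extends to $D_{s+2^{-m}}$.

The case $s=0$ gives local existence. The step $2^{-m}$ depends only on $R_0$. So a fixed point on $D_T$ with $T<1$ extends beyond $T$, and one whose norm stays bounded as time increases to $T$ extends to $D_T$. Together with Step 1, this proves (i) and (ii).

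\medskip
\emph{Step 3. Solutions give fixed points.} Let $u$ be a solution on $D_T$. For $h\in\CM_j$, the function $\bu^h$ is multilinear in the functions $\delta_nu^a$ attached to its marks. These lie in finite-dimensional spaces, and each is the sum of the absolutely convergent series \eqref{eq:int} with $F=f^a$. We may therefore open all marks of $h$, and repeat. For $h\in\CM$ this gives
\[
\bu^h=\sum_{\sigma\text{ extension of }h}c_\sigma(f,\bu)\,\bu^\sigma
\]
as an iterated sum, one level at a time. By Proposition \ref{prop:cut}(i), $\bu^\sigma=(\bz\star_{\ell(\sigma)}\bu)^\sigma$. By Lemma \ref{lem:key} the whole sum converges absolutely. Thus $\bu=\Psi(\bz,f,\bu)$, so $T<T^*$ and $u=\Phi_T(\bz,f)$.

\medskip
\emph{Step 4. Fixed points give solutions.} Let $T<T^*$ and let $\by$ be the fixed point. Put $\rho'=\rho-\theta$. Condition \eqref{eq:kappa} still holds for $\rho'$, and the map $\Psi$ does not depend on the exponent.

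Consider the driver $I_M=P_MI$. The entry $\bz(I_M)^h$ equals $\bz^h$ if all scales of $h$ are at most $M$, and vanishes otherwise. Hence
\[
\|\bz(I_M)-\bz\|_{\CE^{\rho'}}\le2^{-\theta M}\|\bz\|_{\CE^\rho}.
\]
Let $\bu_M$ be the array built from $u_M$ and $I_M$. Its entries also vanish when a scale exceeds $M$. For the remaining $h\in\CM_j$ with $2\le j\le L$, apply Proposition \ref{prop:cut} with $\ell=j$. Only the finitely many functions $\delta_nu_M^a$ are cut off, and $n_j(h)\le NM$. So $\bu_M$ has finite norm, and $u_M$ is a solution for the driver $I_M$. By Step 3, $\bu_M$ is the fixed point for $\bz(I_M)$. Part (ii) now gives $\bu_M\to\by$ in $\CY_T^{\rho'}$, at rate $2^{-\theta M}$.

In particular $u_M$ converges uniformly at this rate to $u=\Phi_T(\bz,f)$. For fixed $h$ and $M\ge n(h)$, the entry $\bu_M^h$ is a fixed polynomial in finitely many values of $u_M$. Therefore $\by=\bu$, and $u$ is controlled. Finally we pass to the limit in \eqref{eq:int}, written for $u_M$ and $I_M$. The bound \eqref{eq:dom} with exponent $\rho'$ justifies this by dominated convergence. We get $\delta_nu^a=\delta_nI^a(f^a(u))$ for every $n$, so $u$ is a solution.
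\end{proof}

\section{Stochastic Volterra Equations}\label{sec:stoch}

We now take $I^a\varphi(x)=\int_Dk^a(x,x')\varphi(x')\,\xi^a(dx')$, where each $\xi^a$ is of one of two kinds.
\begin{itemize}
\item It is a finite deterministic measure. We then put $\|\psi\|_a=\int|\psi|\,d\xi^a$.
\item It is a Gaussian martingale measure in the sense of Walsh \cite{Walsh}, with covariance $dt\,\Gamma^a(d\zeta,d\zeta')$ for a finite non-negative measure $\Gamma^a$ on $S^2$. We then put
\[
\|\psi\|_a^2=\int_0^1\int_{S^2}|\psi(t,\zeta)\psi(t,\zeta')|\,\Gamma^a(d\zeta,d\zeta')\,dt .
\]
\end{itemize}
The martingale measures are jointly Gaussian and refer to one filtration. For white noise, $\|\cdot\|_a$ is the $L^2$ norm. The kernels are Borel, and our only further assumption is that for some $\beta>0$
\begin{equation}\label{eq:K}
k^a(x,x')=0\ \text{ if }t(x')\ge t(x),\qquad\|k^a(x,\cdot)-k^a(\bar x,\cdot)\|_a\le C|x-\bar x|^\beta .
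\end{equation}
There are countably many cells and base points, so $I$ is almost surely a driver.

For $p\ge2$, deterministic $\psi$ and predictable $\varphi$, the inequalities of Burkholder, Minkowski and Cauchy--Schwarz give
\begin{equation}\label{eq:BDG}
\Big\|\int\psi\varphi\,d\xi^a\Big\|_{L^p(\Omega)}\le C_p\|\psi\|_a\sup_x\|\varphi(x)\|_{L^p(\Omega)} .
\end{equation}
By \eqref{eq:K}, the part of $k^a(x,\cdot)$ after time $t(x)-\varepsilon$ has norm at most $C\varepsilon^\beta$. For Lipschitz $f$, Picard iteration on successive intervals of a fixed small length therefore gives a unique It\^o solution of \eqref{eq:main} with bounded moments of all orders. We use its H\"older continuous version, which exists by \eqref{eq:BDG} and Kolmogorov's criterion.

A square integrable random variable $\bX$ with values in a separable Banach space is a \emph{polynomial of degree at most $n$} if every continuous linear functional of $\bX$ lies in the sum of the Wiener chaoses of order at most $n$.

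\begin{theorem}\label{thm:ito}
Assume \eqref{eq:K}. Let $0<\rho<\beta$, and let $L$ satisfy \eqref{eq:kappa}.
\begin{enumerate}
\item[(i)] Almost surely $I$ is $\rho$-rough. The array $\bz(I)$ is a polynomial of degree at most $N$ with values in a separable subspace of $\CE^\rho$, and its norm has all moments.
\item[(ii)] Let $f\in\CC^e$ be Lipschitz. Then almost surely $T^*(\bz(I),f)=\infty$, and $\Phi_1(\bz(I),f)$ is the It\^o solution on all of $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a random step function of a given generation adapted if its value on each cell $Q$ of that generation is known at time $t(Q)$. For such $\varphi$, the pathwise sum $I^a\varphi(x)$ coincides with the stochastic integral. The function $\delta_nI^a\varphi$ is again adapted. Since $|\pi_nx-\pi_{n-1}x|\le C2^{-n}$, \eqref{eq:K} and \eqref{eq:BDG} give
\[
\sup_x\|\delta_nI^a\varphi(x)\|_{L^p}\le C_p2^{-\beta n}\sup_x\|\varphi(x)\|_{L^p}.
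\]
If $u$ is the It\^o solution, then $\delta_nu^a$ is also adapted, with $L^p$ norm at most $C_p2^{-\beta n}$. By induction on the tree and H\"older's inequality,
\begin{equation}\label{eq:moment}
\sup_x\|\bu^h(x)\|_{L^p}\le C_p\,2^{-\beta n(h)},\qquad h\in\CT\cup\CM .
\end{equation}
The constant is uniform because the trees have at most $N$ vertices. For $h\in\CT$ this is a bound on $\bz(I)^h$.

Each $\bu^h$ takes at most $2^{dn(h)}$ values. Hence
\begin{equation}\label{eq:sum}
\E\sum_{h\in\CT\cup\CM}\Big(2^{\rho n(h)-q(h)}\sup_x|\bu^h(x)|\Big)^p
\le C_p\sum_h2^{(d-p(\beta-\rho))n(h)}\,2^{-pq(h)} .
\end{equation}
There are finitely many shapes and types, and at most $2^{dg}$ cells of generation $g$. So the sum is finite once $p>d$ and $p(\beta-\rho)>d$.

It follows that $\bz(I)$ is the limit in $L^p(\Omega;\CE^\rho)$ of its truncations to finitely many trees. Each truncation is a polynomial of degree at most $N$ in finitely many Gaussian variables. This proves (i).

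The same bound shows that $u$ is almost surely controlled on $D$. By Theorem \ref{thm:int}, the sums $P_MI^a(f^a(P_Mu))$ converge pathwise. By \eqref{eq:BDG}, at each base point $x$ they converge in $L^2$ to the stochastic integral, which is $u^a(x)$. Both $u^a$ and the pathwise integral are determined by their values at base points. Hence $u$ is almost surely a solution on $D=D_1$, and Theorem \ref{thm:main}(iii) gives (ii).
\end{proof}

\begin{remark}
The null set in (i) does not depend on $f$. Outside it, the equation is locally well posed and the Euler scheme converges for all $f\in\CC^e$ at once. In particular $f$ may depend on the whole noise.
\end{remark}

\begin{remark}
A H\"older continuous forcing term $g$ that vanishes at time zero can be added as an extra component. Take for $\xi^a$ the Dirac mass at $x_D$, and put $k^a(x,x')=g(x)\one_{\{t(x')<t(x)\}}$ and $f^a=1$. If $g$ does not vanish initially, rescale time so that the equation starts at $1/2$, and interpolate $g$ linearly on $[0,1/2]$.
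\end{remark}

\begin{example}
Condition \eqref{eq:K} holds in the following cases.
\begin{enumerate}
\item[(a)] \emph{Equation \eqref{eq:intro} under \eqref{eq:holder}.} Besides fractional kernels and delays, this includes $k(t,r)=\sum_j2^{-j}|t-r-r_j|^{-\gamma}$ for $r<t$, where $0<\gamma<1/2$ and $(r_j)$ is dense in $[0,1]$. Here $\beta=1/2-\gamma$.
\item[(b)] \emph{The wave equation $\partial_t^2u=\partial_\zeta^2u+f(u)\xi$ with space-time white noise.} By finite speed of propagation we may work in a bounded region. The kernel is half the indicator of the backward light cone, so $\beta=1/2$ and $L=13$ is admissible. The same holds for the Goursat problem $\partial_t\partial_\zeta u=f(u)\xi$, which is the equation driven by the Brownian sheet.
\item[(c)] \emph{The two-dimensional wave equation with spatial covariance $|\zeta-\zeta'|^{-\eta}$, $0<\eta<2$.} By the Hardy--Littlewood--Sobolev inequality, $\|\psi\|_a\le C\|\psi\|_{L^2_tL^r_\zeta}$ with $r=4/(4-\eta)<2$. The Green function $(2\pi)^{-1}(t^2-|\zeta|^2)^{-1/2}\one_{\{|\zeta|<t\}}$ is locally in $L^\infty_tL^{\bar r}_\zeta$ for $r<\bar r<2$. So an $\varepsilon$-neighbourhood of the light cone contributes a positive power of $\varepsilon$ to its $L^2_tL^r_\zeta$ norm. Outside that neighbourhood its gradient is bounded by a power of $1/\varepsilon$. Taking for $\varepsilon$ a small power of $|x-\bar x|$ gives \eqref{eq:K}.
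\end{enumerate}
\end{example}

The deterministic theory does not use martingales, and neither does the next result.

\begin{theorem}\label{thm:gauss}
Let $\mu$ be a finite measure on $D$, and let $r,r'\in(1,\infty)$ be conjugate exponents. Let $\xi^1,\dots,\xi^e$ be jointly Gaussian noises indexed by $L^r(\mu)$. Assume that their means have densities in $L^{r'}(\mu)$, and that their covariances and cross-covariances have densities in $L^{r'}(\mu\otimes\mu)$. If \eqref{eq:K} holds with $\|\cdot\|_a=\|\cdot\|_{L^r(\mu)}$, then so does Theorem \ref{thm:ito}(i). In particular, almost surely, \eqref{eq:main} has a unique local solution for every $f\in\CC^e$.
\end{theorem}

\begin{proof}
Fix $h\in\CT$ and $x\in D$. Attach a variable $x_v$ to each vertex, and let $x_{v^-}=x$ when $v$ is the root. Put
\[
\Theta=\prod_v\big(k^{a_v}(\pi_{n_v}x_{v^-},x_v)-k^{a_v}(\pi_{n_v-1}x_{v^-},x_v)\big)\one_{Q_v}(x_v).
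\]
Integrating from the leaves to the root gives $\|\Theta\|_{L^r}\le C2^{-\beta n(h)}$. Each factor is a step function of $x_{v^-}$. Hence $\Theta$ is a finite sum $\sum_j\bigotimes_v\psi_{j,v}$, and $\bz(I)^h(x)=\sum_j\prod_v\xi^{a_v}(\psi_{j,v})$.

For even $p$, Wick's formula writes $\E[\bz(I)^h(x)^p]$ as a sum over the partitions of the variables of $\Theta^{\otimes p}$ into pairs and singletons. Each term is the integral of $\Theta^{\otimes p}$ against a tensor product of covariance and mean densities. By H\"older's inequality it is at most $C_p\|\Theta\|_{L^r}^p$. This is \eqref{eq:moment} for $h\in\CT$, and we conclude as in \eqref{eq:sum}.
\end{proof}

For fractional Brownian motion with $H>1/2$, any $r>1/(2H-1)$ is admissible. Thus \eqref{eq:intro} is locally well posed for every kernel that is $\theta$-H\"older on the simplex, however small $\theta>0$ is. Young integration would require $\theta>1-H$.

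\section{Necessity of H\"older regularity}\label{sec:nec}

To prove a converse we must say what counts as a pathwise theory. The following definition includes local-in-time theories on nonlinear spaces of rough paths or models.

\begin{definition}
A Wiener functional $Z$ has a \emph{pathwise description of order $n$} if there are
\begin{itemize}
\item a polynomial $\bX$ of degree at most $n$, with values in a separable Banach space;
\item a non-empty relatively open subset $\CO$ of the support of its law;
\item a continuous map $\Phi$ on $\CO$;
\end{itemize}
such that $Z=\Phi(\bX)$ almost surely on the event $\{\bX\in\CO\}$.
\end{definition}

Let $K:(0,1]\to(0,\infty)$ be non-increasing and square integrable, and let $\omega=(W,B)$ be a planar Brownian motion. Let $w\in L^2(0,1)$ be bounded above and below by positive constants near $0$. We consider
\begin{equation}\label{eq:Z}
Y_t=\int_0^tK(t-r)\,dW_r,\qquad Z=\int_0^1w(r)\exp(\ii Y_r)\,dB_r .
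\end{equation}

\begin{theorem}\label{thm:lower}
If $Z$ has a pathwise description of order $n\ge1$, then $K(t)=O(t^{\frac1{2n}-\frac12})$ as $t\to0$.
\end{theorem}

\begin{proof}
We modify the noise so that $n+1$ blocks of it become dependent, while any $n$ of them remain independent. This will change $Z$, but it will hardly change a polynomial of degree $n$.

\medskip
\emph{Step 1. The modified noise.} Suppose that the conclusion fails. Then
\[
\Lambda=\varepsilon^{(n-1)/2}K((n+1)\varepsilon)^n\longrightarrow\infty
\]
along a sequence $\varepsilon\to0$, along which all limits below are taken. Put $J=\lceil1/(\varepsilon\Lambda)\rceil$ and $\eta=(n+1)J\varepsilon$, so that $\eta\to0$. Divide $[0,\eta]$ into $J$ consecutive groups, each made of consecutive intervals $A_{j,1},\dots,A_{j,n+1}$ of length $\varepsilon$. Put
\[
G_{j,l}=\varepsilon^{-1/2}\int_{A_{j,l}}dW\quad(l\le n),\qquad G_{j,n+1}=\varepsilon^{-1/2}\int_{A_{j,n+1}}dB .
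\]
The noise $\omega$ splits into the $n+1$ blocks $G_l=(G_{j,l})_{j\le J}$ and an independent Gaussian remainder. Let $\omega'$ be obtained by replacing $G_{j,n+1}$ by
\[
G'_{j,n+1}=s_j|G_{j,n+1}|,\qquad s_j=\prod_{l\le n}\operatorname{sgn}G_{j,l},
\]
and leaving everything else unchanged. The law of $\omega'$ has density at most $2^J$ with respect to Wiener measure, so almost sure identities remain valid at $\omega'$. If any one block is omitted, the other blocks and the remainder have the same joint law under $\omega'$ as under $\omega$. Indeed, when the omitted block is $G_l$ with $l\le n$, its signs make the $s_j$ uniform and independent of the rest of $\omega$.

\medskip
\emph{Step 2. The polynomial hardly changes.} Let $\E_l$ denote integration over the block $G_l$, and put $\E_A=\prod_{l\in A}\E_l$. A product of Hermite polynomials of total degree at most $n$ does not depend on all $n+1$ blocks. Hence $\prod_{l=1}^{n+1}(1-\E_l)\bX=0$.

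Let $\mathcal G_\eta$ be generated by the increments of $\omega$ after time $\eta$, and put $\bar\bX=\E[\bX\mid\mathcal G_\eta]$. This variable depends on none of the blocks. Therefore
\[
\bX-\bar\bX=\sum_{\emptyset\ne A\subset\{1,\dots,n+1\}}(-1)^{|A|+1}\,\E_A(\bX-\bar\bX).
\]
Each summand omits a block, so it has the same law at $\omega'$ as at $\omega$. It follows that
\[
\|\bX(\omega')-\bX(\omega)\|_{L^2}\le2^{n+1}\|\bX-\bar\bX\|_{L^2}.
\]
The right-hand side tends to zero by martingale convergence. Put $\Delta=Z(\omega')-Z(\omega)$. Since $\CO$ is relatively open and $\Phi$ is continuous,
\begin{equation}\label{eq:small}
\Delta\,\one_{\{\bX(\omega)\in\CO\}}\longrightarrow0\quad\text{in probability.}
\end{equation}

\medskip
\emph{Step 3. The functional does change.} Given $W$, the variable $Z$ is linear in $B$. Thus
\[
\Delta=\sum_{j\le J}(G'_{j,n+1}-G_{j,n+1})\,c_j,\qquad c_j=\varepsilon^{-1/2}\int_{A_{j,n+1}}w(r)\exp(\ii Y_r)\,dr .
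\]
Put $\alpha_{j,l}(r)=\E[Y_rG_{j,l}]$. For $r\in A_{j,n+1}$, $l\le n$ and small $\varepsilon$,
\[
\varepsilon^{1/2}K((n+1)\varepsilon)\le\alpha_{j,l}(r)\le\|K\|_{L^2(0,(n+1)\varepsilon)}\le1 .
\]
Consequently
\[
\mu:=\sum_j\varepsilon^{-1/2}\int_{A_{j,n+1}}\prod_{l\le n}\alpha_{j,l}(r)\,dr\ \ge\ J\varepsilon\Lambda\ \ge\ 1 .
\]
For a standard Gaussian $G$ we have $\E[\operatorname{sgn}(G)\exp(\ii\alpha G)]=\ii\chi(\alpha)$, where
\[
\chi(\alpha)=\sqrt{2/\pi}\int_0^\alpha\exp\big((v^2-\alpha^2)/2\big)\,dv .
\]
Hence $|\chi(\alpha)|\le|\alpha|$ for all $\alpha$, and $\chi(\alpha)\ge\alpha/3$ on $[0,1]$. Splitting off from $Y_r$ its projection on $G_{j,1},\dots,G_{j,n}$ gives
\[
\E[s_j\exp(\ii Y_r)]=\ii^n\,\vartheta_j(r)\prod_{l\le n}\chi(\alpha_{j,l}(r)),\qquad\exp(-\|K\|_{L^2}^2/2)\le\vartheta_j(r)\le1 .
\]
Given $W$, the variables $G'_{j,n+1}-G_{j,n+1}$ are independent, with mean $\sqrt{2/\pi}\,s_j$ and second moment $2$. All contributions to $\E\Delta$ thus have the phase $\ii^n$, and $|\E\Delta|\ge c\mu$. Here and below, $c$ and $C$ are positive constants independent of $\varepsilon$. In the same way,
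\[
\E|\Delta|^2\le2\sum_j\E|c_j|^2+2\sum_{j<j'}\big|\E[s_js_{j'}c_j\overline{c_{j'}}]\big| .
\]
The first sum is at most $CJ\varepsilon\le C$. For the second, let $r\in A_{j,n+1}$ and $r'\in A_{j',n+1}$ with $j<j'$. Since $K$ is non-increasing, $0\le\alpha_{j,l}(r')\le\alpha_{j,l}(r)$. Also $\alpha_{j',l}(r)=0$. So the coefficients of $G_{j,l}$ and $G_{j',l}$ in $Y_r-Y_{r'}$ are at most $\alpha_{j,l}(r)$ and $\alpha_{j',l}(r')$ in absolute value. Therefore
\[
\big|\E[s_js_{j'}\exp(\ii(Y_r-Y_{r'}))]\big|\le\prod_{l\le n}\alpha_{j,l}(r)\,\alpha_{j',l}(r'),
\]
and $\E|\Delta|^2\le C\mu^2$. As $\mu\ge1$, the Paley--Zygmund inequality gives $\Prob(|\Delta|\ge c)\ge c$.

The variable $\Delta$ is independent of $\mathcal G_\eta$, and $\Prob(\bX\in\CO\mid\mathcal G_\eta)\to\one_{\{\bX\in\CO\}}$ in $L^1$. Hence
\[
\liminf\Prob(|\Delta|\ge c,\ \bX\in\CO)\ge c\,\Prob(\bX\in\CO)>0 ,
\]
which contradicts \eqref{eq:small}.
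\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $K$ be positive, non-increasing and square integrable on $(0,1]$. Consider \eqref{eq:intro} with $k(t,r)=K(t-r)$ and Brownian noise, and fix $T\in(0,1)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $K(t)=O(t^{H-1/2})$ for some $H>0$.
\item[(b)] In every dimension and for all $f_i\in C_b^\infty$, the It\^o solution $u_T$ has a pathwise description of finite order.
\end{enumerate}
Under (a), the order can be chosen to depend only on $H$, and the set $\CO$ to have full measure.
\end{corollary}

\begin{proof}
Assume (a). Since $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$,
\[
\int_0^{1-\varepsilon}(K(t)-K(t+\varepsilon))^2\,dt\le\int_0^\varepsilon K(t)^2\,dt\le C\varepsilon^{2H}.
\]
This gives \eqref{eq:holder} with $\beta=H$, and the corresponding $L^1$ bound for the drift. Theorems \ref{thm:main} and \ref{thm:ito} give (b) and the last assertion.

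Conversely, take $u_0=0\in\R^3$, $f_0=0$, $f_1=(1,0,0)$ and $f_2(u)=(0,\cos u^1,\sin u^1)$. Then $u^2_T+\ii u^3_T$ is the functional \eqref{eq:Z} with $w(r)=K(T-r)\one_{\{r<T\}}$. If (b) holds, Theorem \ref{thm:lower} gives (a).
\end{proof}

\begin{remark}
For $K(t)=t^{H-1/2}$, Theorem \ref{thm:lower} forces $n\ge1/(2H)$. When $1/(2H)$ is not an integer, the smallest such $n$ is $\lfloor1/(2H)\rfloor+1$, which is the degree of the model used for rough volatility in \cite{BFGMS}. Kernels that behave like $t^{-1/2}|\log t|^{-p}$ near zero, with $p>1$, define the continuous log-modulated processes of \cite{BHP}. For them the It\^o theory applies, but no pathwise theory of finite order exists.
\end{remark}

\end{document}
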